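# Limit laws for the shell structure of the Poisson–Voronoi froth

Claude

*Autonomous unpublished manuscript*

## Abstract

*We study the concentric layers of cells that surround a germ cell in the planar Poisson–Voronoi froth. Without any assumption on correlations, we prove a law of large numbers for the sum of any local observable over a single layer. In particular the population of layer $j$, its number of defects, the topological charge of the enclosed cluster and the number of holes in that cluster, each divided by $j$, converge to nonzero deterministic constants that do not depend on the germ. The constants are expressed exactly through the distance to a germ at infinity. We also show that the affine law $K_j=Cj+B$ commonly used for the population is asymptotically false: its intercept diverges, on average, to $-\infty$.*

## 1 Introduction

Foams, polycrystals and epithelia divide the plane into cells that meet three at a vertex. Their local topology is described by empirical rules such as the Aboav–Weaire law, and the Voronoi construction on Poisson points is the standard model on which these rules are tested.

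Order at larger distances is probed by shell analysis [1, 2, 3]. The topological distance between two cells is the least number of sides crossed in going from one to the other. *Layer* $j$ consists of the cells at distance $j$ from a chosen germ, and *cluster* $j$ of those at distance at most $j$. Layer $j$ has $K_j$ cells, with $m_j$ sides on average. Of these cells, $K_j^d$ are *defects*, meaning that they have no neighbour in layer $j+1$. The cluster carries the charge $Q_j=\sum(6-n_x)$, where $n_x$ is the number of sides of cell $x$. It has $H_j$ *holes*, the bounded components of its complement.

Aste, Szeto and Tam [1] measured the first four quantities and proposed the laws

$$K_j\simeq Cj+B(n),\qquad K_j^d\simeq\Lambda K_j,\qquad \langle Q_j\rangle\simeq-\eta\Lambda C\,j \tag{1}$$

for an $n$-sided germ. They assumed linear growth and a limiting fraction of defects, and estimated the constants by neglecting correlations beyond the first layers. Later work refined the measurements and the maximum-entropy description [4, 5, 6, 7], again under closure hypotheses.

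Rigorous information comes from first-passage percolation. The cluster is asymptotically a disc [8], and its fluctuations have been bounded [9, 10, 11]. This determines $K_1+\dots+K_j$ to leading order, but not a single $K_j$, since a layer is thinner than the fluctuations. The closest results on a single boundary concern lattice models. Damron, Hanson and Lam [12] show that the boundary at time $t$ has size of order $t$ for most $t$, and at most $t(\log t)^c$ for all large $t$ if the limit shape is uniformly curved. Under that hypothesis the number of holes lies between $ct$ and $t(\log t)^c$ [13]; see also [14]. To our knowledge, convergence of these quantities has not been proved either on the lattice or for the Voronoi froth.

Here we prove it for the Poisson–Voronoi froth and for every local observable. This establishes the leading terms in (1). We also show that the term $B(n)$ does not exist.

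Section 2 derives exact relations for the charge. Section 3 states the limit theorem, and Section 4 gives the asymptotic laws. Section 5 compares them with published measurements. Appendices A and B contain the tools, and Appendices C and D the proofs of Theorems 1 and 3.

## 2 Exact relations for the topological charge

This section applies to any trivalent Voronoi froth with bounded cells, and to any $j\ge1$. We identify a cell with its nucleus. Joining neighbouring nuclei gives the Delaunay triangulation.

### 2.1 The charge as a sum over the last layer

Let $\alpha_{t,x}$ be the angle of triangle $t$ at its corner $x$. The angles at $x$ add up to $2\pi$, so $6-n_x=\frac3\pi\sum_{t\ni x}(\alpha_{t,x}-\frac\pi3)$. On summing over the cluster, every triangle with all three corners in it contributes zero. Hence

$$Q_j=\sum_{x\in\text{layer }j}\ \frac3\pi\sum_{t\ni x}{}'\Big(\alpha_{t,x}-\frac\pi3\Big), \tag{2}$$

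where the prime keeps the triangles with a corner in layer $j+1$.

### 2.2 Effects of holes and defects

Let $V_j^+$ and $V_j^-$ count the triangles with exactly one and exactly two corners in the cluster. Suppose the cluster contains $N_0$ nuclei, $N_1$ edges and $N_2$ triangles. Then

$$N_0-N_1+N_2=1-H_j,\qquad \sum n_x=2N_1+V_j^++V_j^-=3N_2+V_j^++2V_j^- .$$

Elimination gives eq. (3) of [1], with the holes included:

$$Q_j=6(1-H_j)-V_j^++V_j^- . \tag{3}$$

Around each cell of layer $j+1$, count the maximal runs of consecutive neighbours in layer $j$, a complete ring counting as zero. These counts add up to $V_j^+$, because a run has two ends and each triangle counted by $V_j^+$ ends two runs. The count vanishes only for a one-cell hole, so $V_j^+\ge K_{j+1}-H_j$.

Likewise $V_j^-=\sum_x u_x$, where $u_x$ is the number of runs of layer-$(j+1)$ neighbours around a cell $x$ of layer $j$. Different runs around $x$ lie in different components of the complement of the cluster. Otherwise a cycle through $x$ and one component would separate two other cells of the cluster, although the cluster stays connected when $x$ is removed.

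Let $X$ be the set of cells with $u_x\ge2$. Contract cluster $j-1$ and each of the $H_j+1$ components to a point, and keep their links to $X$. If $X$ is nonempty, this gives a simple bipartite planar graph, so

$$\sum_{x\in X}(u_x+1)\le2(|X|+H_j+2)-4 .$$

Thus $\sum_X(u_x-1)\le2H_j$, and $V_j^-\le K_j-K_j^d+2H_j$. Substituting in (3),

$$Q_j\le 6+K_j-K_{j+1}-K_j^d-3H_j . \tag{4}$$

## 3 Shell statistics of the Poisson–Voronoi froth

From now on the nuclei form a Poisson process $\omega$ of unit intensity. We write $T(x,y)$, or $T_\omega(x,y)$, for the topological distance between the cells containing $x,y\in\mathbb R^2$. Boundary points are assigned to an adjacent cell by a translation-invariant rule. Expectation is denoted by $E$. Brackets $\langle\cdot\rangle$ denote the average for the *typical cell*, obtained by adding a nucleus at the origin, and $p(n)$ is the probability that this cell has $n$ sides. The letter $c$ stands for finite positive constants, and $D(x,r)$ for a closed disc.

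We use two published results, specialised to unit passage times.

**(P1)** (Pimentel [9], Theorem 1 and Corollary 2.) There are $\tau\in(0,\infty)$ and $\epsilon>0$ such that $ET(0,z)/|z|\to\tau$ and, for all large integer $|z|$,

$$P\big(|T(0,z)-\tau|z||\ge|z|^{3/4}\big)\le\exp(-|z|^\epsilon).$$

**(P2)** (Pimentel and Rossignol [10].) $\operatorname{Var}T(0,z)=O(|z|)$. This is needed only for Theorem 3.

We also use the Mecke formula [15] and two standard facts: the number of sides of the typical cell, and the number of cells meeting a fixed disc, have finite moments of all orders.

### 3.1 The germ at infinity

Fix a unit vector $e$. By Lemma A3 below, the limit

$$b(x)=\lim\,[\,T(z,x)-T(z,0)\,],\qquad |z|\to\infty,\quad z/|z|\to-e, \tag{5}$$

exists almost surely for all $x$. It is a Busemann function, and its level sets are the layers around a germ at infinity. Its increments are covariant under translations, so it is also defined for the typical cell.

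### 3.2 Generic $j$-layer

Let $h$ be an integer function on cells that changes by at most one between neighbours. A *local observable* is a measurable function $f(\omega,h)$, defined when $0\in\omega$ and $h(0)=0$, with three properties:

- It depends only on the cells, with their nuclei, within a fixed topological distance of $0$, and on the values of $h$ there.
- It is invariant under rotations.
- It is bounded in modulus by a constant times $n_0$.

Its value at a cell $x$ of layer $j$ is $f_x=f(\omega-x,\,T(0,x+\cdot)-j)$.

**Theorem 1.** *Let $C=2\pi/\tau^2$. For every local observable,*

$$\frac1j\sum_{x\in\text{layer }j}f_x\ \longrightarrow\ C\,\langle f(\omega,b)\rangle\qquad(j\to\infty) \tag{6}$$

*in $L^p$ for every $p<\infty$. The germ may be the cell containing the origin, the typical cell, or the typical cell conditioned to have $n$ sides.*

There is no average over $j$ in (6), and the limit is deterministic. The proof, in Appendix C, has two main ingredients. Exchanging the germ with a cell of the layer gives an inequality that bounds $K_j/j$ uniformly in $j$. Deleting a few nuclei along a shortest path shifts the distant layers by exactly one, and this excludes oscillations in $j$.

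## 4 Asymptotic behaviour

### 4.1 Population, defects, charge and holes

**Theorem 2.** *The following limits hold in the sense of Theorem 1.*

*(a) $K_j/j\to C$. The number of $k$-sided cells in layer $j$, divided by $j$, tends to $Cp(k)$.*

*(b) $K_j^d/j\to\Lambda C$, where $\Lambda$ is the probability that $b\le0$ on all neighbours of the typical cell. Moreover $0<p(3)\le\Lambda<1$.*

*(c) $Q_j/j\to-\kappa$, where*

$$\kappa=\frac{3C}{\pi}\Big\langle\sum_{t\ni0}{}'\Big(\frac\pi3-\alpha_{t,0}\Big)\Big\rangle \tag{7}$$

*and the prime keeps the triangles with a corner at which $b=1$.*

*(d) $H_j/j\to\chi$ for a constant $\chi>0$, and*

$$\kappa\ \ge\ \Lambda C+3\chi\ >\ \Lambda C\ >\ 0 . \tag{8}$$

*Proof.* The limits in (a) and (b) are instances of (6), and so is (c) by (2). The run counts of Section 2.2 are local observables, so $V_j^\pm/j$ converge. Then (3) gives the convergence of $H_j/j$. Dividing (4) by $j$ gives the first inequality in (8).

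The neighbours of a three-sided cell are mutually adjacent, and one of them lies in the preceding layer. Such a cell is therefore a defect, so $\Lambda\ge p(3)$. The non-defective cells of layer $j$ have at least $K_{j+1}$ sides in total. Applying (6) to this count gives $\Lambda<1$.

To see that $\chi>0$, let $f_x=1$ if $x$ has six neighbours and some cycle of three nuclei encloses exactly $x$ and those six. Let $f_x=0$ otherwise. This event has positive probability. It occurs for all small perturbations of a tiny regular hexagon centred at $x$, inside a concentric equilateral triangle of circumradius 1, with no other nucleus within distance 4.

Suppose such an $x$ lies in layer $j+1\ge2$. A shortest path from the germ passes through a corner of the cycle, at least two steps before $x$. All three corners thus belong to cluster $j$, and $x$ lies in a hole of at most seven cells. Hence $\chi\ge C\langle f\rangle/7>0$. ∎

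Since $Q_j-Q_{j-1}=(6-m_j)K_j$, part (c) also reads

$$\frac1j\sum_{i=1}^j(m_iK_i-6K_i)\longrightarrow\kappa . \tag{9}$$

This is the generalised Aboav–Weaire law of [1], averaged over layers. The exact constant (7) replaces the estimate $(2-a)\mu_2$ of [1], in which $a$ is the Aboav parameter and $\mu_2$ the variance of $n$.

### 4.2 The intercept

**Theorem 3.** *For the typical germ,*

$$\frac1s\sum_{j\ge1}e^{-j/s}\big(\langle K_j\rangle-Cj\big)\longrightarrow-\infty\qquad(s\to\infty). \tag{10}$$

*In particular $\liminf_j(\langle K_j\rangle-Cj)=-\infty$, and there is no constant $C'$ with $\langle K_j\rangle=C'j+O(1)$.*

The proof is in Appendix D. The reason is that the mean distance $ET(0,z)$ exceeds $\tau|z|$ by a diverging amount, so the layers lag ever further behind the circles of radius $j/\tau$.

## 5 Comparison with published measurements

For the Poisson–Voronoi froth, ref. [1] reports a population slope $11.0\pm0.2$, a defect fraction $0.15\pm0.01$, and a charge slope $-(1.6\pm0.1)\mu_2$ with $\mu_2=1.76$. These values give $\kappa\approx2.8$ and $\Lambda C\approx1.65$, consistent with (8). If $\eta$ is defined by (1), then (8) proves $\eta>1$.

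Theorem 3 shows that an intercept fitted to such data is an effective value for the range of $j$ used. Kardar–Parisi–Zhang scaling would suggest a correction of order $-j^{1/3}$, but we do not prove that exponent.

## 6 Conclusions

In the Poisson–Voronoi froth the linear laws of shell analysis hold layer by layer, and the statistics of a distant layer are those seen from a germ at infinity. Defects and holes occur at positive rates and force a negative charge proportional to $j$. The affine refinement of the population law fails.

The constants are characterised exactly but not evaluated in closed form, and the proof gives no rate of convergence. It uses the independence and isotropy of the Poisson process, so it does not cover soap froths or lattice models. Whether $\langle m_jK_j-6K_j\rangle$ converges without the average in (9) remains open.

## A Geodesics and the germ at infinity

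Let $\rho(x)$ be the least positive integer such that

$$|T(y,z)-\tau|y-z||\le\ell^{4/5}\qquad\text{for all }\ell\ge\rho(x)\text{ and }y,z\in D(x,\ell). \tag{11}$$

The field $\rho$ is stationary and has all moments. Indeed, outside an event whose probability decays faster than any power of $\ell$, no disc of radius 2 centred in $D(x,2\ell)$ meets more than $\ell^{1/10}$ cells. This handles pairs closer than $\ell^{1/2}$. It also lets us replace the other pairs by polynomially many fixed pairs at integer distances, to which (P1) and a union bound apply.

A *geodesic* is a shortest path of cells. We draw it as a curve through the successive nuclei and the midpoints of the sides crossed, so that $T$ is additive along it. The first lemma is Newman's straightness argument [16], and the second has a lattice counterpart in [12].

**Lemma A1.** *Let $\ell\ge\rho(x)$ and $y\in D(x,\ell)$. If $p$ precedes $q$ on a geodesic from $y$ and $s=|p-y|\ge\ell$, then the angle between $p-y$ and $q-y$ is at most $cs^{-1/10}$.*

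*Proof.* We may take $s$ large. Suppose first that $t=|q-y|\le2s$. Additivity and (11) in $D(x,3s)$ give $|q-p|\le t-s+cs^{4/5}$, so $t\ge s/2$. The angle $\theta$ satisfies $|q-p|^2=(t-s)^2+2st(1-\cos\theta)$. Hence $1-\cos\theta\le cs^{-1/5}$.

In general, mark the successive points after $p$ at which the distance from $y$ first reaches $2s,4s,\dots$, and add the bounds for the pieces. ∎

**Lemma A2.** *If $r,r'\ge0$ and $T(0,re)=T(0,r'e)$, then $|r-r'|\le c\rho(re)$.*

*Proof.* Suppose $s=|r-r'|\ge\rho(re)$. Of the two points, let $y$ be the farther from $0$ and $y'$ the nearer. Let $p$ be the first point at distance $s$ from $y$ on a geodesic from $y$ to $0$. Lemma A1 with $q=0$ gives $|p-y'|\le cs^{9/10}$. Therefore

$$0=T(0,y)-T(0,y')\ge T(p,y)-T(p,y')\ge\tau s-cs^{9/10},$$

which bounds $s$ by a constant. ∎

For a bounded region $S$ and $G\ge0$, the Mecke formula gives

$$E\sum_{A\subset\omega\cap S}G(\omega\setminus A)=\exp(|S|)\,EG(\omega). \tag{12}$$

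Thus an almost sure property of $\omega$ holds almost surely for all the configurations $\omega\setminus A$ with $A$ finite.

Busemann functions and coalescence on the Delaunay graph have been studied for continuous passage times [17]. Our distances have ties, and we use a planar crossing argument in the spirit of [18].

**Lemma A3.** *Fix a unit vector $u$. Almost surely, for all finite $A\subset\omega$ and all $x$, the integer $T_\omega(0,z)-T_{\omega\setminus A}(x,z)$ has a finite limit as $|z|\to\infty$ with $z/|z|\to u$.*

*Proof.* We may take $x$ to be a nucleus of $\omega\setminus A$, so there are countably many pairs $(A,x)$. Fix one and call the difference $g(z)$. Let $F$ consist of $A$, its neighbours, $x$, and the nucleus of the cell containing $0$. Outside $F$ the two froths have the same cells.

Follow a geodesic from $z\notin F$ up to its last nucleus before $F$, which we call its *exit*. There are finitely many possible exits, say $M$. Along a geodesic of $\omega$ towards $0$, the function $g$ cannot increase before the exit: at each step its first term falls by one, and $T_{\omega\setminus A}(x,\cdot)$ falls by at most one. Along a geodesic of $\omega\setminus A$ towards $x$, it cannot decrease. In particular $g$ is bounded.

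For an integer $k$, split the cells outside $F$ into $U=\{g\le k\}$ and $V=\{g>k\}$. Up to their exits, geodesics of the first kind started in $U$ stay in $U$, and those of the second kind started in $V$ stay in $V$. Call a direction *ambiguous* if both $U$ and $V$ contain sequences tending to infinity in that direction.

Suppose there were $3M^2+1$ ambiguous directions. Take a very large circle about $0$. For each direction choose a point of $U$ and a point of $V$ beyond the circle and nearly in that direction, together with their geodesics. Four directions $u_1,\dots,u_4$, in cyclic order, share the same pair of exits.

By Lemma A1, each geodesic, followed outwards from its exit, first meets the circle at an angle close to its own direction. We obtain a curve in $U$ joining points near directions $u_1$ and $u_3$, and a disjoint curve in $V$ joining points near $u_2$ and $u_4$, both inside the circle. This is impossible.

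If $g$ has no limit in some direction, that direction is ambiguous for some $k$. So only countably many directions fail. By isotropy and Fubini's theorem, a fixed direction fails with probability zero. ∎

## B Deleting nuclei and a zero–one law

Two nuclei are adjacent exactly when they lie on the boundary of a disc with no nucleus inside. This has three consequences.

**(D1)** Deleting nuclei preserves the adjacency of the survivors. New edges join former neighbours of deleted nuclei.

**(D2)** Deleting one nucleus $x$ lowers the distance between two others by at most 1, and raises it by at most $n_x$.

For the first claim, take a path that uses new edges. Replace its part between the first and last former neighbours of $x$ by two steps through $x$. For the second, go round the ring of neighbours of $x$.

**(D3)** Let $x_-,x_0,x_+$ be consecutive nuclei on a self-avoiding path, and let $\mathcal D$ be the disc with diameter $x_-x_+$. There is a set $A_0\subset\omega\cap\mathcal D$, containing no nucleus of the path except possibly $x_0$, whose deletion makes some nucleus before $x_0$ adjacent to some nucleus after $x_0$.

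To see this, take a smallest closed disc inside $\mathcal D$ that contains a path nucleus before $x_0$ and one after $x_0$. No such nucleus is in its interior, since otherwise the disc could be shrunk towards a nucleus of the other kind. Let $A_0$ consist of all nuclei in the interior.

By Lemma A3, the shift

$$\sigma(A)=\lim_{r\to\infty}\,[\,T_\omega(0,-re)-T_{\omega\setminus A}(0,-re)\,]$$

exists for every finite $A\subset\omega$. The next proof combines a modification argument of van den Berg–Kesten type [19] with the idea of an essential value of a cocycle [20].

**Lemma B1.** *Let $(N_k)_{k\in\mathbb Z}$ be real measurable functions of $\omega$. Suppose that almost surely $N_k(\omega)=N_{k-\sigma(A)}(\omega\setminus A)$ for all $k$ and all finite $A\subset\omega$. Then all the $N_k$ are almost surely equal to one constant.*

*Proof.* Replacing $N_k$ by $\arctan N_k$, we may assume that the functions are bounded.

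*Full squares.* Tile the plane by squares of side $\lambda$, and let $S'$ be the square of side $3\lambda$ concentric with a tile $S$. Call $S$ *full* if every open disc of radius $\lambda/10$ centred in the concentric square of side $9\lambda$ contains a nucleus. If $S$ is full, every Delaunay edge meeting $S'$ has length at most $\lambda/5$.

Fullness has a finite range of dependence, and its probability tends to one as $\lambda\to\infty$. Let $\mathcal E_R$ be the event that every curve crossing the annulus $R\le|x|\le2R$ meets at least $R/(4\lambda)$ full squares there. Such a curve visits a self-avoiding chain of $m=\lceil R/(2\lambda)\rceil$ squares. There are at most $cR\,8^m$ chains. For $\lambda$ large, the probability that half the squares of a given chain are not full is at most $16^{-m}$. We fix such a $\lambda$, so that $P(\mathcal E_R)\to1$.

*Unavoidable squares.* Let $\mathcal B(\omega)$ be the set of squares $S$ meeting the annulus such that, for all large $r$, every geodesic from $0$ to $-re$ has a nucleus in $S'$. A geodesic from $0$ has at most $1+\max_{|x|\le3R}T(0,x)$ nuclei in $D(0,3R)$. Hence (11) gives $\|\,|\mathcal B|\,\|_2\le cR$ for large $R$.

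*Shifts by one.* Take $r>3R$ so large that the limit $\sigma(A)$ has been reached for all $A\subset\omega\cap D(0,3R)$. Fix a geodesic from $0$ to $-re$, and a full square $S$ that it meets in the annulus. Apply (D3) at a cell in which it meets $S$. The disc $\mathcal D$ lies within distance $\lambda/2$ of $S$, so $A_0$ and all its neighbours lie in $S'$.

Deleting $A_0$ lowers $T(0,-re)$. Choose a minimal $A\subset A_0$ with this property. By (D2), $\sigma(A)=1$. For all large $r$, every geodesic from $0$ to $-re$ in $\omega\setminus A$ must then use a new edge. By (D1), $S\in\mathcal B(\omega\setminus A)$.

*Counting.* Let $\varphi$ be a bounded function of the nuclei in a fixed disc. For large $R$, each set $A$ just constructed satisfies

$$|N_k-\varphi|(\omega)=|N_{k-1}-\varphi|(\omega\setminus A).$$

Summing over squares and using (12),

$$\begin{aligned}
\frac{R}{4\lambda}E\big[\mathbf 1_{\mathcal E_R}|N_k-\varphi|\big]
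&\le\sum_SE\sum_{A\subset\omega\cap S'}\mathbf 1\{S\in\mathcal B(\omega\setminus A)\}\,|N_{k-1}-\varphi|(\omega\setminus A)\\
&=\exp(9\lambda^2)\,E\big[|\mathcal B|\,|N_{k-1}-\varphi|\big]\le cR\,\|N_{k-1}-\varphi\|_2 .
\end{aligned}$$

Divide by $R$, let $R\to\infty$, and then let $\varphi\to N_{k-1}$ in $L^2$. This gives $N_k=N_{k-1}$ almost surely. The common function is unchanged when all nuclei in any given disc are deleted, so it is constant by Kolmogorov's zero–one law. ∎

## C Proof of Theorem 1

Until the last step, the germ is the cell containing the origin.

### C.1 A uniform bound for a single layer

Let $L_j(e)$ be the length of $\{r\ge0:T(0,re)=j\}$. By (11) it has all moments. For a function $G\ge0$ of $\omega$, translation invariance gives

$$E\int_0^\infty\mathbf 1\{T(0,re)=j\}\,G(\omega-re)\,dr=E[\,G\,L_j(-e)\,]. \tag{13}$$

This exchange of germ and observed cell is a continuous form of the Weaire sum rule in [1].

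By Lemma A2, $L_j(e)\le c\rho(re)$ whenever $T(0,re)=j$. Taking $G=\rho(0)$ in (13),

$$\|L_j\|_2^2\le c\,E[\rho(0)L_j(-e)]\le c\,\|\rho(0)\|_2\,\|L_j\|_2 .$$

Hence $\sup_j\|L_j\|_2<\infty$.

By Hölder's inequality and Lemma A2, the $p$-th power of the integral in (13) is at most the same integral with $G$ replaced by $(c\rho(0))^{p-1}G^p$. Applying (13) and Hölder's inequality again,

$$\Big\|\int_0^\infty\mathbf 1\{T(0,re)=j\}\,G(\omega-re)\,dr\Big\|_p\le c_p\|G\|_{4p}\qquad\text{for all }j. \tag{14}$$

### C.2 Integrals along a ray

Call $\Phi(\omega,h)$ *admissible* if it satisfies two conditions:

- It depends only on the cells within a fixed topological distance of those meeting $D(0,1)$, and on $h$ there.
- $|\Phi(\omega,h)|\le Z\,\mathbf 1\{|h(0)|\le Z\}$ for some $Z(\omega)$ with all moments.

Put

$$\Phi_j(z)=\Phi(\omega-z,\,T(0,z+\cdot)-j),\qquad Z_k=Z\,\mathbf 1\{Z\ge|k|\}.$$

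The norms $\|Z_k\|_p$ are summable over $k\in\mathbb Z$. Splitting according to $k=T(0,re)-j$ and using (14),

$$\sup_j\Big\|\int_0^\infty|\Phi_j(re)|\,dr\Big\|_p<\infty . \tag{15}$$

Let $I_j=\{r:|r-j/\tau|\le j^{9/10}\}$. Suppose that $j$ is large, $r\notin I_j$ and $\Phi_j(re)\ne0$. By (11), either $\rho(0)>r+j$ or $Z(\omega-re)\ge c(r+j)^{9/10}$. Therefore

$$\|\Phi_j(re)\|_p\le c_p(r+j)^{-10}\qquad(r\notin I_j). \tag{16}$$

We set

$$Y_j(e)=\int_{I_j}\Phi_j(re)\,dr,\qquad \overline\Phi=\sum_{k\in\mathbb Z}E\,\Phi(\omega,k+b).$$

### C.3 The limit along one ray

As in the classical proof of the renewal theorem [21], we show that subsequential limits are constant and then identify the constant.

**Lemma C1.** *Fix $\delta>0$. Let $W_j$ be uniformly bounded functions of the nuclei outside $\Delta_j=D(je/\tau,\delta j)$. For admissible $\Phi$,*

$$E\big[W_j\,(Y_j(e)-\overline\Phi/\tau)\big]\to0 .$$

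*Proof.* Define

$$N_{j,k}(\omega)=\int_{I_j}W_j(\omega+re)\,\mathbf 1\{T(-re,0)=j+k\}\,dr .$$

Since $|N_{j,k}|\le cL_{j+k}(-e)$, these functions are bounded in $L^2$. By translation invariance,

$$E[W_jY_j]=E\int_{I_j}W_j(\omega+re)\,\Phi(\omega,T(-re,\cdot)-j)\,dr .$$

For $r$ beyond some finite $r_0(\omega)$, we have $T(-re,\cdot)=T(-re,0)+b$ on the finitely many cells involved in $\Phi$. Thus

$$E[W_jY_j]=\sum_kE\big[N_{j,k}\,\Phi(\omega,k+b)\big]+o(1). \tag{17}$$

The error is at most $c\sum_k\|Z_k\mathbf 1\{r_0>j/(2\tau)\}\|_2$, which tends to zero by dominated convergence.

From any sequence of values of $j$, extract a subsequence along which $EW_j\to w$ and $N_{j,k}\to N_k$ weakly in $L^2$ for every $k$. Let $A\subset\omega$ be finite. For large $j$ we have $A+re\subset\Delta_j$ for all $r\in I_j$, so deleting $A$ does not change $W_j(\omega+re)$. Consequently

$$N_{j,k}(\omega)=N_{j,k-\sigma(A)}(\omega\setminus A)$$

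for all $k$ and all large $j$.

By Mazur's lemma, suitable convex combinations of ever later terms converge almost surely, for all $k$ at once. By (12) they also converge at every $\omega\setminus A$. The limits $N_k$ therefore satisfy the hypothesis of Lemma B1 and equal one constant $\nu$. The terms of (17) are dominated by $c\|Z_k\|_2$, so

$$E[W_jY_j]\to\nu\,\overline\Phi \tag{18}$$

for every admissible $\Phi$, with the same $\nu$.

To find $\nu$, take $\Phi=\mathbf 1\{h(e)>0\}-\mathbf 1\{h(0)>0\}$, which is admissible with $Z=1+T(0,e)$. Its integral over the whole ray telescopes to $1-\int_0^1\mathbf 1\{T(0,re)>j\}\,dr$. By (16), the left side of (18) tends to $w$.

For this choice $\overline\Phi=Eb(e)$. For any $s>0$, dominated convergence gives

$$Eb(se)=\lim_{r\to\infty}\,[\,ET(0,(r+s)e)-ET(0,re)\,]=\tau s, \tag{19}$$

where the value of the limit is forced by $ET(0,re)/r\to\tau$. Hence $\nu=w/\tau$, which proves the lemma. ∎

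### C.4 Two different rays

Given a local observable $f$, take

$$\Phi(\omega,h)=\frac1\pi\sum_{x\in\omega\cap D(0,1)}\mathbf 1\{h(x)=0\}\,f(\omega-x,h(x+\cdot)).$$

It is admissible. By the Mecke formula and isotropy, $\overline\Phi=\langle f(\omega,b)\rangle$ in every direction.

Let $e'\ne e$ be another unit vector. Choose $\delta$ so that the segment $[0,e'/\tau]$ is at distance more than $3\delta$ from $e/\tau$. Let $\tilde\omega$ be $\omega$ with the nuclei in $\Delta_j$ independently resampled.

With probability tending to one, $\rho(0)\le j/\tau$ in both configurations. Then (11) shows that, in both, the cells meeting $D(0,3j/\tau)$ have diameter $o(j)$. It also shows that geodesics from $0$ to points within $O(j^{9/10})$ of $je'/\tau$ stay within $o(j)$ of the segment $[0,je'/\tau]$. These geodesics use only cells common to the two froths, so $Y_j(e')$ has the same value in both.

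Together with (15), this shows that $Y_j(e')$ differs by $o(1)$ in $L^2$ from its conditional expectation given the nuclei outside $\Delta_j$. By (15) with $p=4$, truncating that conditional expectation at a large constant costs uniformly little in $L^2$. Applying Lemma C1 to the truncation, and also to $W_j=1$, gives

$$E\big[(Y_j(e)-\overline\Phi/\tau)(Y_j(e')-\overline\Phi/\tau)\big]\to0 .$$

Integrate over both directions. By dominated convergence, $\int Y_j(e)\,de\to2\pi\overline\Phi/\tau$ in $L^2$, where $de$ is arc length on the unit circle. By (15) the convergence holds in every $L^p$.

### C.5 The whole layer and the choice of germ

By the definition of $\Phi$, followed by (15) and (16),

$$\frac1j\sum_{x\in\text{layer }j}f_x=\frac1j\int_{\mathbb R^2}\Phi_j(z)\,dz=\frac1\tau\int Y_j(e)\,de+O(j^{-1/10})$$

in $L^p$. This proves (6) for the cell containing the origin.

The froth seen from that cell has the law of the froth seen from the typical cell, weighted by the area $a_0$ of the germ. For any nonnegative function $X$ of the rooted froth, Hölder's inequality gives

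$$\langle X\rangle\le(EX^3)^{1/3}\langle a_0^{-1/2}\rangle^{2/3}.$$

The last factor is finite, because $a_0\ge\pi d^2/4$, where the distance $d$ to the nearest nucleus satisfies $P(d\le t)\le\pi t^2$. So (6) holds for the typical germ. It survives conditioning on $n$ sides, an event of positive probability. ∎

## D Proof of Theorem 3

Nakajima [22] proved divergence of the non-random fluctuation for lattice and Euclidean first-passage percolation. We need it for the topological distance, and derive it from Appendices A and B.

**Lemma D1.** $ET(0,re)-\tau r\to\infty$ *as* $r\to\infty$.

*Proof.* Let $b'$ be the function (5) for the opposite direction. By (19), the nonnegative variable $T(0,re)-b(re)$ has mean $ET(0,re)-\tau r$. For every $y$,

$$T(0,re)-b(re)\ge T(0,re)-T(y,re)-b(y)\longrightarrow-(b+b')(y).$$

By Fatou's lemma it suffices to show that $b+b'$ is almost surely unbounded below.

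When $b+b'$ is bounded below, let $v$ be its minimum. Call a doubly infinite path a *line* if $b+b'=v$ on it and $b$ increases by one at each step. Every cell has a neighbour with $b$ smaller by one, and a neighbour with $b'$ smaller by one. Neither step can increase $b+b'$, so lines exist. They are geodesics.

Call a disc *unavoidable* if lines exist and all of them have a nucleus in it. The probability that a disc of given radius is unavoidable does not depend on its centre. A geodesic has at most $c(R+\rho(0))$ nuclei in $D(0,2R)$. So, among the discs of that radius centred in $\mathbb Z^2\cap D(0,R)$, the expected number of unavoidable ones is $O(R)$. The probability is therefore zero. By (12), almost surely no configuration $\omega\setminus A$ has an unavoidable disc.

Suppose now that $\omega$ has a line. Apply (D3) to it. We obtain a finite set $A$, and nuclei $p,q$ of the line that are adjacent in $\omega\setminus A$, with $b(q)-b(p)\ge2$. Using Lemma A3, define

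$$\beta(x)=\lim_{r\to\infty}\,[\,T_{\omega\setminus A}(-re,x)-T_\omega(-re,0)\,],$$

and define $\beta'$ in the same way with $+re$. Up to additive constants these are the two Busemann functions of $\omega\setminus A$. By (D2) they differ boundedly from $b$ and $b'$, so $\omega\setminus A$ has lines too.

Take $x$ so far back on our line that $b(x)<\min_Ab$. For large $r$, geodesics of $\omega$ from $x$ to $-re$ avoid $A$, so $\beta(x)\le b(x)$. Following the line from $x$ to $p$ gives $\beta(p)\le b(p)$. Symmetrically, $\beta'(q)\le b'(q)$. Hence

$$\min(\beta+\beta')\le b(p)+1+b'(q)\le v-1 . \tag{20}$$

Let $F$ be the finite set of surviving neighbours of $A$. Suppose that a line of $\omega\setminus A$ avoids $F$. By (D1) it is also a path in $\omega$. Take $x$ on it with $\beta(x)<\min_F\beta$. For large $r$, geodesics of $\omega\setminus A$ from $x$ to $-re$ avoid $F$, so they are paths in $\omega$ and $b(x)\le\beta(x)$. This inequality propagates along the line, and symmetrically $b'\le\beta'$ on it. So $\beta+\beta'\ge v$ on that line, contradicting (20).

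Thus any disc containing $F$ is unavoidable in $\omega\setminus A$. This almost surely does not happen, so $\omega$ has no line. ∎

Let $T^*(z)$ be the distance between $0$ and $z$ in $\omega\cup\{0,z\}$. By the Mecke formula,

$$\sum_{j\ge1}e^{-j/s}\langle K_j\rangle=\int_{\mathbb R^2}E\,e^{-T^*(z)/s}\,dz . \tag{21}$$

An inserted nucleus is adjacent to the nucleus nearest to it. Together with (D2), this shows that $T^*(z)-T(0,z)$ is bounded in every $L^p$, uniformly in $z$.

Fix $M>0$ and put $t(z)=ET^*(z)$. For large $|z|$ we have $t(z)\ge\tau|z|+M$ by Lemma D1. We also have $\operatorname{Var}T^*(z)\le c|z|$ by (P2), and $P(T^*(z)<\tau|z|/2)\le|z|^{-10}$ by (11). Taylor's formula about $t(z)$ then gives

$$\begin{aligned}
Ee^{-T^*/s}&\le e^{-t/s}+\frac1{2s^2}E\big[(T^*-t)^2e^{-\min(T^*,t)/s}\big]\\
&\le e^{-(\tau|z|+M)/s}+\frac c{s^2}\Big(|z|\,e^{-\tau|z|/(2s)}+|z|^{-8}\Big).
\end{aligned}$$

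Since $\int e^{-\tau|z|/s}dz=Cs^2$, the integral (21) is at most $Cs^2-MCs+cs+O(1)$, with $c$ independent of $M$. On the other hand, $\sum_jCje^{-j/s}=Cs^2+O(1)$. The upper limit of the left side of (10) is therefore at most $c-MC$. As $M$ is arbitrary, (10) follows. The last assertion of Theorem 3 follows because Theorem 2(a) forces $C'=C$. ∎
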